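\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[On Gauss maps of rank zero]{On Gauss maps of rank zero on hypersurfaces and complete intersections}
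\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N05; Secondary: 14G17, 14J70, 14M10}
\keywords{Gauss map, complete intersections, projective connections, Frobenius-projective structures}

\begin{abstract}
We study which smooth complete intersections in characteristic $p>0$ admit some projective embedding whose Gauss map has zero differential. In dimension at least three, we prove that this happens if and only if the ideal is generated by forms $\sum x_bg_b^p$. The same holds for surfaces in $\bP^3$ if $p$ is odd, whereas for $p=2$ every smooth projective surface has such an embedding. This completes, for smooth hypersurfaces of dimension at least two, a classification begun by Fukasawa, Furukawa and Kaji. We also determine the Frobenius-projective structures of every level on smooth complete intersections of dimension at least three.
\end{abstract}

\maketitle

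\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $\bK$. Each embedding $X\subset\bP^N$ has a {\it Gauss map} $\gamma$, which sends a point to its embedded tangent space. In characteristic zero the differential of $\gamma$ vanishes identically only for linear spaces. In characteristic $p>0$ there are other examples. Given $q=p^e$ with $e\geq1$, let us say that a form is {\it of $q$-Frobenius type} if it can be written as
$$f=x_0g_0^q+\dots+x_Ng_N^q$$
for some forms $g_b$ of the same degree. Its partial derivatives are $q$-th powers, so the Gauss map of $V(f)$ has rank zero.
\smallskip

The rank of $\gamma$ depends on the embedding. For this reason Fukasawa, Furukawa and Kaji introduced in \cite{FFK} an intrinsic property: $X$ {\it satisfies (GMRZ)} if {\it some} projective embedding of $X$ has Gauss map of rank zero. The embedding may be given by any linear system, complete or not. The question we address is the following:
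\begin{center}
{\it Which smooth hypersurfaces and complete intersections satisfy (GMRZ)?}
\end{center}

For hypersurfaces in $\bP^N$, $N\geq 3$, the answer was known in low degree. By \cite{FFK}, a smooth quadric satisfies (GMRZ) exactly when $p=2$ and $N=3$, a smooth cubic can satisfy it only if $p=2$, and a general hypersurface of degree $3\leq d\leq 2N-3$ can satisfy it only if $p=2$ and $d=2N-3$. Among smooth cubics of dimension at least three in characteristic two, the property characterises the Fermat cubic (see \cite{FFK} and \cite{Fur}). The obstruction behind these results comes from normal bundles of rational curves, which are not available in arbitrary degree. Our main result has no restriction on the degrees.

\begin{THA}[Theorem \ref{THM:main}]
Let $X\subset\bP^N$ be a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_r)$, with $r\geq1$ and all $d_i\geq2$. Assume that $n\geq3$, or that $X$ is a surface in $\bP^3$ and $p\neq2$. Then $X$ satisfies (GMRZ) if and only if its ideal is generated by forms of $p$-Frobenius type. In particular, this forces $d_i\equiv1 \pmod p$ for all $i$.
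\end{THA}

Surfaces in characteristic two behave differently: Furukawa proved in \cite{Fur} that all smooth rational surfaces satisfy (GMRZ) in this case. We show that rationality is not needed.

\begin{THB}[Theorem \ref{THM:two}]
If $p=2$, every smooth projective surface satisfies (GMRZ).
\end{THB}

Theorems A and B answer the question for every smooth hypersurface $V(f)$ of dimension $n\geq2$: it satisfies (GMRZ) if and only if $(n,p)=(2,2)$ or $f$ is of $p$-Frobenius type. Among complete intersections of dimension at least two, the only case that we leave open is that of surfaces of codimension at least two in odd characteristic.
\smallskip

There is a finer version of the problem. {\it Frobenius-projective structures} of level $e$ were defined by Hoshi \cite{Hos} on curves and by Wakabayashi \cite{Wak1} in any dimension. They are analogues of the holomorphic projective structures studied by Kobayashi and Ochiai \cite{KO}. In \cite{Wak2}, Wakabayashi states the classification of the varieties carrying them as a goal of the theory, and uses the Gauss map to construct one on the Fermat hypersurface of degree $p^e+1$. We solve this classification problem for complete intersections of dimension at least three.

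\begin{THC}[Theorem \ref{THM:level}]
Let $X$ be as in Theorem A, with $n\geq3$. Then $X$ has a Frobenius-projective structure of level $e$ if and only if its ideal is generated by forms of $p^e$-Frobenius type. In this case the structure is unique.
\end{THC}

Let us describe the proof of Theorem A. An embedding with Gauss map of rank zero gives a projective connection on $X$. On the affine cone over the complete intersection, this connection can be used to differentiate the forms $\omega_{ab}=x_a\dd x_b-x_b\dd x_a$. Differentiating the relations
$$x_a\omega_{bc}+x_b\omega_{ca}+x_c\omega_{ab}=0$$
produces a cohomology class which is killed by every linear form. Duality shows that this class is zero. It follows that the connection is induced by the one of $\bP^N$, so that the {\it given} embedding already has Gauss map of rank zero. Cartier descent then yields the equations.
\smallskip

Section \ref{SEC:prel} introduces the structures involved and contains the proof of Theorem B. In Section \ref{SEC:eq} we characterise equations of Frobenius type by their Gauss map, and in Section \ref{SEC:rel} we differentiate the relations above. Theorem A is proved in Section \ref{SEC:main} and Theorem C in Section \ref{SEC:level}.

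\section{Preliminaries and first results}
\label{SEC:prel}

Throughout, $\bK$ is algebraically closed of characteristic $p>0$, $q=p^e$ with $e\geq 1$, and $X$ is a smooth connected projective variety of dimension $n$. We write $\cO$ and $\Omega$ for its structure sheaf and cotangent bundle, $F$ for its absolute Frobenius, and $\cO^{[q]}\subset\cO$ for the sheaf of $q$-th powers. The morphism $F$ is faithfully flat, and $\cO^{[p]}$ is the kernel of $\dd$. Functions whose differentials form a basis of $\Omega$ are called {\it local coordinates}.

For a vector bundle $G$, the bundle $F^*G$ has a canonical connection, which kills the sections pulled back from $G$. We use Cartier descent \cite[Theorem 5.1]{Katz} in the following form: a horizontal map $F^*G\to F^*G'$ is the pull-back of a unique map $G\to G'$, and a subbundle of $F^*G$ preserved by the connection is the pull-back of a subbundle of $G$.
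\smallskip

Consider an embedding $X\subset\bP^N$. Near a given point, after permuting the coordinates, we have $x_0\neq0$ and the functions $z_1,\dots,z_n$ are local coordinates, where $z_b=x_b/x_0$. For $b>n$ define $\gamma_{bk}$ by
\begin{equation}
\label{EQ:gauss}
\dd z_b=\sum_{k=1}^n\gamma_{bk}\,\dd z_k,\qquad \gamma_{b0}=z_b-\sum_{k=1}^n\gamma_{bk}z_k.
\end{equation}
The embedded tangent space has equations $x_b=\sum_{k=0}^n\gamma_{bk}x_k$, so the $\gamma_{bk}$ are the coordinates of $\gamma$ in a standard chart of the Grassmannian. We say that $\gamma$ {\it factors through $F^e$} if all local functions on the Grassmannian pull back to $q$-th powers. By \eqref{EQ:gauss}, this is equivalent to the local condition
\begin{equation}
\label{EQ:span}
z_b\in\cO^{[q]}+\cO^{[q]}z_1+\dots+\cO^{[q]}z_n\qquad\mbox{for all } b.
\end{equation}
The map $\gamma$ has rank zero if and only if it factors through $F$. Since $\dd\gamma_{b0}=-\sum_{k\geq 1} z_k\,\dd\gamma_{bk}$, it is enough to check that $\dd\gamma_{bk}=0$ for $k\geq1$.

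\begin{definition}
\label{DEF:structure}
A {\it Frobenius-projective structure of level $e$} on $X$ is given by a line bundle $L$ and an $\cO^{[q]}$-submodule $\cW\subset L$ with the following property. Near each point, $\cW$ is generated by sections $s_0,\dots,s_n$ such that $s_0$ generates $L$ and $s_1/s_0,\dots,s_n/s_0$ are local coordinates. We call $s_0,\dots,s_n$ an {\it adapted basis}.
\end{definition}

Dividing a relation by $s_0$ and differentiating, one sees that an adapted basis is independent over $\cO^{[q]}$. Hence $\cW$, with a function $g$ acting as $g^q$, is a vector bundle $W\subset F^e_*L$ of rank $n+1$. For a line bundle $A$, the inclusion $W\otimes A\subset F^e_*(L\otimes A^q)$ is again such a datum, and we identify two structures which differ by this {\it twist}. Notice that, if $s\in\cW$ is any local generator of $L$, the forms $\dd(w/s)$ with $w\in\cW$ generate $\Omega$.

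\begin{remark}
In \cite{Wak1} a structure is a maximal Zariski atlas of \'etale maps to $\bP^n$, with transition cocycle in $\mathrm{PGL}_{n+1}(\cO^{[q]})$. The adapted bases define such an atlas, which is unchanged by twisting. Every atlas arises in this way. Indeed, $H^2_{\mathrm{Zar}}(X,\cO^*)=0$ because $X$ is smooth, so after a refinement the cocycle lifts to a cocycle $g_{\mu\nu}$ in $\mathrm{GL}_{n+1}(\cO^{[q]})$. The vectors $u_\mu$ of homogeneous coordinates of the charts then satisfy $u_\mu=\lambda_{\mu\nu}g_{\mu\nu}u_\nu$ for some units $\lambda_{\mu\nu}$. These units define $L$, and the entries of the $u_\mu$ generate $\cW$.
\end{remark}

The link between these structures and Gauss maps appears in \cite{Kaji} and \cite{Wak2}. We prove the version that we need.

\begin{proposition}
\label{PROP:dictionary}
The following hold:
\begin{enumerate}[(a)]
\item if the Gauss map of $X\subset\bP^N$ factors through $F^e$, then $\sum_b\cO^{[q]}x_b\subset\cO(1)$ is a Frobenius-projective structure of level $e$;
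\item if $X$ has a Frobenius-projective structure of level $e$, then it has an embedding whose Gauss map factors through $F^e$.
\end{enumerate}
In particular, $X$ satisfies (GMRZ) if and only if it has a structure of level $1$.
\end{proposition}

\begin{proof}
Claim $(a)$ is a restatement of \eqref{EQ:span}.

For $(b)$, choose a very ample line bundle $A$ such that $W\otimes A$ is globally generated. Set $W'=W\otimes A^2$ and $L'=L\otimes A^{2q}$. Since $\bK$ is perfect, $V=H^0(W')$ is a linear subspace of $H^0(L')$, and it generates $W'$. Given a point, we can therefore choose a basis $x_0,\dots,x_N$ of $V$ such that, near that point, $x_0$ generates $L'$ and $x_0,\dots,x_n$ is a basis of $W'$. Then $x_1/x_0,\dots,x_n/x_0$ are local coordinates. So $V$ defines an unramified morphism which satisfies \eqref{EQ:span}.

It remains to separate two distinct points $P$ and $Q$. Take $w\in H^0(W\otimes A)$ which, as a section of $L\otimes A^q$, does not vanish at $Q$. Take $u\in H^0(A)$ vanishing at $P$ and not at $Q$. Then $wu^q\in V$ separates $P$ and $Q$.
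\end{proof}

We can already prove Theorem B.

\begin{theorem}
\label{THM:two}
If $p=2$, every smooth projective surface satisfies (GMRZ).
\end{theorem}

\begin{proof}
Let $L=\Omega^2$ and let $\cW=\dd\Omega$ be the sheaf of locally exact $2$-forms. If $y,z$ are local coordinates, then $\cO$ is free over $\cO^{[2]}$ with basis $1,y,z,yz$. The image of $\partial/\partial y$ is spanned by $1,z$, and the image of $\partial/\partial z$ is spanned by $1,y$. Hence
$$\cW=\big(\cO^{[2]}+\cO^{[2]}y+\cO^{[2]}z\big)\,\dd y\wedge\dd z.$$
Thus $(L,\cW)$ is a structure of level $1$, and Proposition \ref{PROP:dictionary} applies.
\end{proof}

To obstruct (GMRZ) we use a weaker notion, modelled on the holomorphic one of \cite{KO}. For two $1$-forms we write
$$\theta\odot\alpha=\theta\otimes\alpha+\alpha\otimes\theta.$$

\begin{definition}
A {\it projective connection} on $X$ consists of an open cover $\{U_\mu\}$, connections $\nabla_\mu:\Omega\to\Omega\otimes\Omega$ over $U_\mu$, and a cocycle of $1$-forms $\theta_{\mu\nu}$ such that
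$$\nabla_\mu\alpha-\nabla_\nu\alpha=\theta_{\mu\nu}\odot\alpha\qquad\mbox{for every local section $\alpha$ of }\Omega.$$
\end{definition}

\begin{lemma}
\label{LEM:connection}
A Frobenius-projective structure $(L,\cW)$ gives a projective connection with $\theta_{\mu\nu}=\dd\log(s_\mu/s_\nu)$, where $s_\mu$ is a generator of $L$ over $U_\mu$.
\end{lemma}

\begin{proof}
Cover $X$ by open sets $U_\mu$ with adapted bases, and let $s_\mu$ be the first element of the basis over $U_\mu$. Let $\nabla_\mu$ be the connection which kills the differentials of the associated local coordinates. Since $q$-th powers have zero differential, $\nabla_\mu\dd(w/s_\mu)=0$ for all $w\in\cW$.

On $U_\mu\cap U_\nu$ set $\lambda=s_\nu/s_\mu$ and $u=w/s_\nu$. Then $\nabla_\mu$ kills both $\dd\lambda$ and $\dd(\lambda u)$, so
$$0=\nabla_\mu(\lambda\,\dd u+u\,\dd\lambda)=\lambda\nabla_\mu\dd u+\dd\lambda\odot\dd u.$$
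As $\nabla_\nu\dd u=0$, we get $(\nabla_\mu-\nabla_\nu)\dd u=\dd\log(s_\mu/s_\nu)\odot\dd u$. The operator $\nabla_\mu-\nabla_\nu$ is $\cO$-linear and the forms $\dd u$ generate $\Omega$, which proves the claim.
\end{proof}

\section{Characterisation of equations of Frobenius type}
\label{SEC:eq}

From now on $X\subset\bP^N$ is a smooth complete intersection of dimension $n\geq2$, with ideal $I=(f_1,\dots,f_r)$, where $r\geq1$ and $d_i=\deg f_i\geq2$. We denote by $R$ its homogeneous coordinate ring and by $\gamma$ the Gauss map of this embedding. Recall that, for all $t$,
\begin{equation}
\label{EQ:ACM}
H^0(\cO(t))=R_t,\qquad H^i(\cO(t))=0\quad\mbox{for }0<i<n,
\end{equation}
and that the canonical bundle is $\cO(\kappa)$ with $\kappa=\sum_i(d_i-1)-n-1$. We call a bundle {\it split} if it is a direct sum of line bundles $\cO(t)$.

We view the sections of $\cO(t)$ as homogeneous functions of degree $t$ on the punctured affine cone over $X$. Let $\cE(t)$ be the bundle on $X$ of homogeneous $1$-forms of degree $t$ on this cone, where $\dd x_b$ has degree $1$. Working with $\cE$ in place of $\Omega$ is a standard device in the study of symmetric differentials (see \cite{BO}). There are exact sequences of vector bundles
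\begin{gather}
0\to\bigoplus_{i=1}^r\cO(-d_i)\longrightarrow\cO(-1)^{\oplus(N+1)}\longrightarrow\cE\to0,\label{EQ:conormal}\\
0\to\Omega\longrightarrow\cE\stackrel{\varepsilon}{\longrightarrow}\cO\to0.\label{EQ:euler}
\end{gather}
The maps in \eqref{EQ:conormal} are given by the Jacobian matrix and by the forms $\dd x_b$, while $\varepsilon$ is the contraction with the Euler vector field. The differential on the cone gives operators $\dd:\cO(t)\to\cE(t)$ with $\varepsilon(\dd s)=ts$. If $p$ divides $t$, this operator is the canonical connection of $\cO(t)=F^*\cO(t/p)$.

\begin{lemma}
\label{LEM:basic}
The following hold:
\begin{enumerate}[(a)]
\item $H^0(\cE(t))=0$, and hence $H^0(\Omega(t))=0$, for $t\leq0$;
\item if $\cO(t)$ has a connection, then $p$ divides $t$;
\item if $t+\kappa\geq1$, a class in $H^n(\cO(-t))$ killed by all the $x_b$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
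Claim $(a)$ follows from \eqref{EQ:ACM} and \eqref{EQ:conormal}. For $(b)$, let $\nabla$ be a connection on $\cO(t)$. Then $\dd-\nabla$ is $\cO$-linear, so it is a global section of $\cE$ and vanishes by $(a)$. Applying $\varepsilon$ gives $t=0$ in $\bK$. For $(c)$, Serre duality identifies the class with a linear functional on $R_{t+\kappa}$ which vanishes on $\sum_bx_bR_{t+\kappa-1}$. This sum is all of $R_{t+\kappa}$.
\end{proof}

\begin{lemma}
\label{LEM:split}
Let $K$ be a vector bundle with $F^*K\simeq\bigoplus_i\cO(-m_i)$. Then $p$ divides every $m_i$, and $K\simeq\bigoplus_i\cO(-m_i/p)$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the canonical connection of $F^*K$. Its diagonal components are connections on the bundles $\cO(-m_i)$, so $p$ divides $m_i$ by Lemma \ref{LEM:basic}. Let $\nabla'$ be the direct sum of the canonical connections of these line bundles.

The component of $\nabla-\nabla'$ from the $i$-th summand to the $j$-th one is a section of $\Omega(m_i-m_j)$. It vanishes unless $m_j<m_i$. If the $m_i$ are in increasing order, it follows that $\nabla$ preserves the sum of the first $i$ summands for each $i$, and agrees with $\nabla'$ on the successive quotients. By Cartier descent, $K$ has a filtration with quotients $\cO(-m_i/p)$. This filtration splits by \eqref{EQ:ACM}.
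\end{proof}

We can now read the equations off the Gauss map. For plane curves, results of this kind go back to Pardini \cite{Par}.

\begin{proposition}
\label{PROP:equations}
The map $\gamma$ factors through $F^e$ if and only if $I$ is generated by forms of $q$-Frobenius type. In this case $d_i\equiv1\pmod q$ for all $i$.
\end{proposition}

\begin{proof}
If $I$ is generated by such forms, the entries of their Jacobian matrix are $q$-th powers. The $\gamma_{bk}$ are, up to sign, quotients of minors of this matrix, so they are $q$-th powers too.

Conversely, assume that $\gamma$ factors through $F^e$. Let $K\simeq\bigoplus_i\cO(1-d_i)$ be the kernel of $\cO^{\oplus(N+1)}\to\cE(1)$, and let $v_0,\dots,v_N$ be the standard basis of $\cO^{\oplus(N+1)}$. Locally $K$ has the basis $v_b-\sum_{k=0}^n\gamma_{bk}v_k$, with $b>n$. Taking $q$-th roots of the coefficients gives local subbundles, which glue because $F$ is faithfully flat. So $K=F^{e*}K'$ for a subbundle $K'\subset\cO^{\oplus(N+1)}$.

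Applying Lemma \ref{LEM:split} $e$ times, we obtain $d_i=qm_i+1$ and $K'\simeq\bigoplus_i\cO(-m_i)$. The inclusion of $K'$ is given by forms $g_{ib}$ of degree $m_i$. The vectors $(g_{ib}^q)_b$ and the gradients of the $f_i$ are then two bases of the free $R$-module $\bigoplus_tH^0(K(t))$. Therefore
$$g_{ib}^q\equiv\sum_ju_{ij}\frac{\partial f_j}{\partial x_b}\pmod I,$$
where $u_{ij}$ is a form of degree $d_i-d_j$ and $\det(u_{ij})$ is a non-zero constant. Multiply by $x_b$ and sum over $b$. Since $d_j=1$ in $\bK$, Euler's formula gives
$$\sum_bx_bg_{ib}^q\equiv\sum_ju_{ij}f_j\pmod{(x_0,\dots,x_N)I}.$$
By Nakayama's lemma, the $r$ forms on the left generate $I$.
\end{proof}

\begin{example}[Existence in every admissible multidegree]
Assume that $d\equiv1\pmod q$. The forms of $q$-Frobenius type of degree $d$ make up a linear system which contains $x_bx_c^{d-1}$ for all $b$ and $c$, and therefore embeds $\bP^N$. By Bertini's theorem, general such forms of degrees $d_1,\dots,d_r$ define a smooth complete intersection, provided that all $d_i\equiv1\pmod q$.
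\end{example}

\begin{example}[General complete intersections]
\label{EX:general}
For general $f_1,\dots,f_r$, the map $\gamma$ does not have rank zero. Indeed, consider the pairs made of an $r$-tuple of forms and a common zero at which the Jacobian matrix has rank $r$. This space is smooth over the space of $r$-tuples, so the projection is open. The pairs at which the differential of $\gamma$ is non-zero form an open set. It contains the point $(1:0:\dots:0)$ with the forms
$$f_1=x_0^{d_1-1}x_{n+1}-x_0^{d_1-2}x_1x_2,\qquad f_i=x_0^{d_i-1}x_{n+i}\quad(i\geq2),$$
since there $\gamma_{n+1,1}=z_2$.
\end{example}

\section{Differentiating the three-term relations}
\label{SEC:rel}

In this section $\cF$ denotes either $\cE\otimes\cE$ or, if $p\neq2$, its quotient $\Sym^2\cE$. In the second case, tensors in the formulas stand for their images in the quotient. We consider the following two conditions:
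\begin{enumerate}
\item[(V1)] $H^0(\cF(1))=0$;
\item[(V2)] a class in $H^1(\cF)$ killed by all the $x_b$ is zero.
\end{enumerate}

\begin{lemma}
\label{LEM:triples}
Assume (V1) and (V2). Let $(\tau_{ab})_{0\leq a,b\leq N}$ be an alternating matrix of global sections of $\cF(2)$ such that
$$x_a\tau_{bc}+x_b\tau_{ca}+x_c\tau_{ab}=0\qquad\mbox{for all }a,b,c.$$
Then all the $\tau_{ab}$ are zero.
\end{lemma}

\begin{proof}
Set $X_a=X\setminus V(x_a)$. Dividing the relation by $x_ax_bx_c$ shows that $\tau_{ab}/(x_ax_b)$ is a \v Cech cocycle of $\cF$ for this affine cover. The same relation gives
$$x_c\,\frac{\tau_{ab}}{x_ax_b}=\frac{\tau_{ac}}{x_a}-\frac{\tau_{bc}}{x_b},$$
so the class of the cocycle is killed by every $x_c$. By (V2) there are sections $\sigma_a$ of $\cF$ over $X_a$ with $\tau_{ab}/(x_ax_b)=\sigma_a-\sigma_b$.

For fixed $c$, the sections $\tau_{ac}/x_a-x_c\sigma_a$ then glue to a global section of $\cF(1)$, which is zero by (V1). Taking $a=c$ gives $\sigma_c=0$. This holds for every $c$, so $\tau_{ab}=0$.
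\end{proof}

\begin{proposition}
\label{PROP:key}
Assume (V1) and (V2). Let $(\nabla_\mu,\theta_{\mu\nu})$ be a projective connection on $X$, and suppose that $\theta_{\mu\nu}=\xi_\mu-\xi_\nu$ for some sections $\xi_\mu$ of $\cE$ over $U_\mu$. Then
\begin{enumerate}[(a)]
\item the Gauss map $\gamma$ has rank zero;
\item if $\cF=\cE\otimes\cE$, then $\varepsilon(\xi_\mu)=1$ for all $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The local expressions
\begin{equation}
\label{EQ:D}
D\alpha=\nabla_\mu\alpha-\xi_\mu\odot\alpha
\end{equation}
agree on overlaps and define an operator $D:\Omega\to\cF$ with
\begin{equation}
\label{EQ:leibniz}
D(g\alpha)=\dd g\otimes\alpha+gD\alpha.
\end{equation}
Using the same rule for homogeneous functions $g$ of degree $t$, we extend it to operators $D:\Omega(t)\to\cF(t)$. Set
$$\omega_{ab}=x_a\dd x_b-x_b\dd x_a,\qquad\beta_{ab}=\dd x_a\otimes\dd x_b-\dd x_b\otimes\dd x_a.$$
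These are global sections of $\Omega(2)$ and $\cF(2)$, respectively. Summing over the cyclic permutations of $(a,b,c)$, one has
$$\sum_{\mathrm{cyc}}x_a\omega_{bc}=0\qquad\mbox{and}\qquad\sum_{\mathrm{cyc}}\dd x_a\otimes\omega_{bc}=-\sum_{\mathrm{cyc}}x_a\beta_{bc}.$$
Applying $D$ to the first identity and using the second, we find
$$\sum_{\mathrm{cyc}}x_a\,(D\omega_{bc}-\beta_{bc})=0.$$
Lemma \ref{LEM:triples} now gives $D\omega_{ab}=\beta_{ab}$ for all $a$ and $b$.
\smallskip

Let us write this in the local coordinates of \eqref{EQ:gauss}. We have
$$\omega_{0b}=x_0^2\,\dd z_b,\qquad\beta_{0b}=x_0\,(\dd x_0\otimes\dd z_b-\dd z_b\otimes\dd x_0),$$
and $D\omega_{0b}=2x_0\,\dd x_0\otimes\dd z_b+x_0^2D(\dd z_b)$ by \eqref{EQ:leibniz}. Hence
\begin{equation}
\label{EQ:standard}
D(\dd z_b)=-\dd\log x_0\odot\dd z_b\qquad\mbox{for }b=1,\dots,N.
\end{equation}
The operator $\alpha\mapsto D\alpha+\dd\log x_0\odot\alpha$ therefore kills every $\dd z_b$, and it still satisfies \eqref{EQ:leibniz}. Applying it to \eqref{EQ:gauss}, we obtain
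$$\sum_{k=1}^n\dd\gamma_{bk}\otimes\dd z_k=0\qquad\mbox{in }\cF.$$
If $\cF=\cE\otimes\cE$, this means that $\dd\gamma_{bk}=0$ for $k\geq1$. If $\cF=\Sym^2\cE$, it means that the quadratic form with symmetric matrix $(\partial^2z_b/\partial z_k\partial z_l)_{k,l}$ is zero, and we reach the same conclusion because $p\neq2$. This proves $(a)$.

For $(b)$, apply $\mathrm{id}\otimes\varepsilon$ to $D(\dd z_1)$. The result is $-\varepsilon(\xi_\mu)\,\dd z_1$ by \eqref{EQ:D}, and it is $-\dd z_1$ by \eqref{EQ:standard}.
\end{proof}

\section{Proof of the main theorem}
\label{SEC:main}

We prove Theorem A in the following stronger form.

\begin{theorem}[Theorem A]
\label{THM:main}
Assume that $n\geq3$, or that $X$ is a surface in $\bP^3$ and $p\neq2$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ satisfies (GMRZ);
\item $X$ has a projective connection;
\item the Gauss map $\gamma$ of the given embedding has rank zero;
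\item $I$ is generated by forms of $p$-Frobenius type.
\end{enumerate}
\end{theorem}

\begin{remark}
Some hypothesis on the dimension is necessary. A smooth conic satisfies $(a)$, being isomorphic to $\bP^1$, but it does not satisfy $(d)$. By Theorem \ref{THM:two}, the same is true of every smooth surface of even degree in $\bP^3$ when $p=2$.
\end{remark}

The implication $(c)\Rightarrow(a)$ is trivial, $(a)\Rightarrow(b)$ follows from Proposition \ref{PROP:dictionary} and Lemma \ref{LEM:connection}, and $(c)\Leftrightarrow(d)$ is Proposition \ref{PROP:equations}. It remains to prove $(b)\Rightarrow(c)$. Fix a projective connection, and let $\bar\theta\in H^1(\cE)$ be the class of its cocycle. By Proposition \ref{PROP:key}, it suffices to check (V1), (V2) and $\bar\theta=0$.

\subsection{The case of dimension at least three}

\begin{lemma}
\label{LEM:resolution}
Assume that $n\geq3$, and let $0\to B_2\to B_1\to B_0\to G\to0$ be an exact sequence with $B_0,B_1,B_2$ split. For every $t$, the map $H^0(B_0(t))\to H^0(G(t))$ is surjective and the connecting map $H^1(G(t))\to H^3(B_2(t))$ is injective.
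\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $B_0\to G$. By \eqref{EQ:ACM}, split bundles have no $H^1$ and no $H^2$. Hence $H^1(Z(t))=0$, and both maps
$$H^1(G(t))\to H^2(Z(t))\to H^3(B_2(t))$$
are injective.
\end{proof}

\begin{proposition}
\label{PROP:three}
If $n\geq3$, then $\cF=\cE\otimes\cE$ satisfies (V1) and (V2), and $H^1(\cE)=0$. Hence Theorem \ref{THM:main} holds in this case.
\end{proposition}

\begin{proof}
The vanishing of $H^1(\cE)$ follows from \eqref{EQ:ACM} and \eqref{EQ:conormal}. The tensor square of the resolution \eqref{EQ:conormal} is a resolution of $\cF$ as in Lemma \ref{LEM:resolution}, with
$$B_0=\cO(-2)^{\oplus(N+1)^2}\qquad\mbox{and}\qquad B_2=\bigoplus_{i,j}\cO(-d_i-d_j).$$
Since $H^0(B_0(1))=0$, we get (V1).

The connecting map commutes with multiplication by linear forms. So, for (V2), it is enough to show that a class in $H^3(B_2)$ killed by all the $x_b$ is zero. If $n\geq4$, this group vanishes. If $n=3$, then $\kappa\geq-3$, so $d_i+d_j+\kappa\geq1$ and Lemma \ref{LEM:basic}$(c)$ applies.
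\end{proof}

\subsection{The case of surfaces}

For surfaces $H^1(\cE)$ need not vanish, so the class $\bar\theta$ requires a separate argument.

\begin{proposition}
Let $X\subset\bP^3$ be a smooth surface of degree $d\geq2$, with $p\neq2$. Then $\cF=\Sym^2\cE$ satisfies (V1) and (V2), and $\bar\theta=0$ for every projective connection. Hence Theorem \ref{THM:main} holds in this case.
\end{proposition}

\begin{proof}
Here $\kappa=d-4$. Set $B=\cO(-1)^{\oplus4}$. From \eqref{EQ:conormal} we get
\begin{equation}
\label{EQ:sym}
0\to B(-d)\to\Sym^2B\to\cF\to0.
\end{equation}
By \eqref{EQ:ACM}, this gives (V1) and an injection of $H^1(\cF)$ into $H^2(\cO(-d-1))^{\oplus4}$. Since $d+1+\kappa=2d-3\geq1$, Lemma \ref{LEM:basic}$(c)$ gives (V2). To prove that $\bar\theta=0$, we distinguish two cases.
\smallskip

{\bf Case (I): $d\geq3$.} Extend each $\nabla_\mu$ to an operator $\Omega(2)\to\cF(2)$ over $U_\mu$ by the rule \eqref{EQ:leibniz}. With $\omega_{ab}$ as in Proposition \ref{PROP:key}, we have
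$$\nabla_\mu\omega_{ab}-\nabla_\nu\omega_{ab}=2\,\theta_{\mu\nu}\cdot\omega_{ab}\qquad\mbox{in }\cF(2).$$
Hence $\bar\theta\cdot\omega_{ab}=0$ in $H^1(\cF(2))$.

The connecting map of \eqref{EQ:conormal} embeds $H^1(\cE)$ into $H^2(\cO(-d))$. Let $\vartheta$ be the image of $\bar\theta$. The form $\omega_{ab}$ lifts to the section $x_av_b-x_bv_a$ of $B(2)$, where $v_0,\dots,v_3$ is the standard basis of $B(1)$. Multiplication by this section maps the sequence \eqref{EQ:conormal} to the sequence \eqref{EQ:sym} twisted by $\cO(2)$. By naturality of the connecting maps,
$$(x_a\vartheta)\,v_b-(x_b\vartheta)\,v_a=0\qquad\mbox{in }H^2(\cO(1-d))^{\oplus4}.$$
So $\vartheta$ is killed by every coordinate. As $d+\kappa=2d-4\geq1$, Lemma \ref{LEM:basic}$(c)$ gives $\vartheta=0$, and therefore $\bar\theta=0$.
\smallskip

{\bf Case (II): $d=2$.} The connection induced by $\nabla_\mu$ on $\det\Omega\simeq\cO(-2)$ can be written as $s\mapsto\dd s+s\eta_\mu$, where $\eta_\mu$ is a section of $\cE$ over $U_\mu$ with $\varepsilon(\eta_\mu)=2$. The $\Omega$-valued endomorphism $\alpha\mapsto\theta\odot\alpha$ has trace $(n+1)\theta=3\theta$, so
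$$\eta_\mu-\eta_\nu=3\theta_{\mu\nu}.$$
If $p=3$, the $\eta_\mu$ would glue to a non-zero global section of $\cE$, against Lemma \ref{LEM:basic}$(a)$. Thus $p\neq3$, and the formula shows that $\bar\theta=0$.
\end{proof}

This completes the proof of Theorem \ref{THM:main}. Together with Theorem \ref{THM:two} and Example \ref{EX:general}, it gives the following.

\begin{corollary}
A smooth hypersurface $V(f)$ of dimension $n\geq2$ and degree $d\geq2$ satisfies (GMRZ) if and only if $(n,p)=(2,2)$ or $f$ is of $p$-Frobenius type. A general one satisfies it if and only if $(n,p)=(2,2)$.
\end{corollary}

In particular, the case $p=2$, $d=2N-3$, which is not excluded by the theorem of \cite{FFK} on general hypersurfaces, occurs only for $N=3$.

\section{Structures of higher level}
\label{SEC:level}

In this section $n\geq3$. By the Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.7]{SGA2}, which holds in every characteristic, each line bundle on $X$ is isomorphic to some $\cO(m)$.

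\begin{theorem}[Theorem C]
\label{THM:level}
The variety $X$ has a Frobenius-projective structure of level $e$ if and only if $I$ is generated by forms of $q$-Frobenius type. In this case:
\begin{enumerate}[(a)]
\item the only such structure is $\sum_b\cO^{[q]}x_b\subset\cO(1)$;
\item every embedding of $X$ whose Gauss map factors through $F^e$ is given by forms of $q$-Frobenius type.
\end{enumerate}
\end{theorem}

The proof descends the presentation \eqref{EQ:conormal} along the Frobenius, one step at a time.

\begin{lemma}
\label{LEM:step}
Let $G'$ be a non-zero vector bundle and set $G=F^*G'\otimes\cO(\ell)$. Let $\varphi:\cO^{\oplus(N+1)}\to G$ be a surjection with split kernel. Then $p$ divides $\ell$, and $\varphi=F^*\varphi'$ for a surjection $\varphi':\cO^{\oplus(N+1)}\to G'(\ell/p)$ with split kernel.
\end{lemma}

\begin{proof}
Tensoring the resolution of $G$ given by $\varphi$ with \eqref{EQ:conormal}, we obtain a resolution of $\cE\otimes G$ as in Lemma \ref{LEM:resolution}, in which $B_0$ is a sum of copies of $\cO(-1)$. Hence $H^0(\cE\otimes G)=0$.

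The canonical connection of $F^*G'$ and the operator $\dd:\cO(\ell)\to\cE(\ell)$ define, by the Leibniz rule, an operator $D:G\to\cE\otimes G$. The composition $(\varepsilon\otimes\mathrm{id})\circ D$ is multiplication by $\ell$. By the vanishing above, $D$ kills every global section of $G$. Since these sections generate $G$, we get $\ell=0$ in $\bK$.

It follows that $G=F^*(G'(\ell/p))$, that $D$ is its canonical connection, and that $\varphi$ is horizontal. Cartier descent gives $\varphi'$. As $F$ is faithfully flat, $\varphi'$ is surjective and $F^*\ker\varphi'=\ker\varphi$. So $\ker\varphi'$ is split by Lemma \ref{LEM:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:level}]
If $I$ is generated by forms of $q$-Frobenius type, a structure exists by Propositions \ref{PROP:equations} and \ref{PROP:dictionary}.

Conversely, let $(\cO(m),\cW)$ be a structure of level $e$. Consider the projective connection of Lemma \ref{LEM:connection}, and view the $s_\mu$ as homogeneous functions of degree $m$. By Proposition \ref{PROP:three}, we can apply Proposition \ref{PROP:key} with $\xi_\mu=\dd s_\mu/s_\mu$. Since $\varepsilon(\xi_\mu)=m$, we obtain $m\equiv1\pmod p$.

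Next, consider the map
\begin{equation}
\label{EQ:iso}
F^{e*}W=\cO\otimes_{\cO^{[q]}}\cW\longrightarrow\cE(m),\qquad g\otimes w\mapsto g\,\dd w.
\end{equation}
For an adapted basis, its image contains $\dd s_0$ and the forms $s_0\,\dd(s_k/s_0)$. The latter generate $\Omega(m)$, and $\varepsilon(\dd s_0)=s_0$ generates $\cO(m)$. By \eqref{EQ:euler} the map is surjective, hence an isomorphism of bundles of rank $n+1$.

Thus the forms $\dd x_b$ define a surjection with split kernel
$$\varphi:\cO^{\oplus(N+1)}\longrightarrow\cE(1)\simeq F^{e*}W\otimes\cO(1-m).$$
Applying Lemma \ref{LEM:step} $e$ times shows that $q$ divides $m-1$. After twisting the structure, we may therefore assume that $m=1$. The same argument now gives $\varphi=F^{e*}\psi$ for a surjection $\psi:\cO^{\oplus(N+1)}\to W$ with split kernel.

Let $w_b\in H^0(\cW)\subset H^0(\cO(1))$ be the image under $\psi$ of the $b$-th basis vector. By \eqref{EQ:iso} we have $\dd w_b=\dd x_b$, and applying $\varepsilon$ gives $w_b=x_b$. So $\cW=\sum_b\cO^{[q]}x_b$, which proves $(a)$. Moreover, $\ker\varphi$ is the pull-back under $F^e$ of a subbundle of $\cO^{\oplus(N+1)}$, so $\gamma$ factors through $F^e$. By Proposition \ref{PROP:equations}, $I$ is generated by forms of $q$-Frobenius type.

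Finally, consider an embedding as in $(b)$. By Proposition \ref{PROP:dictionary}, its coordinates generate a structure of level $e$, so by $(a)$ they are global sections of a twist $W(t)$. Since $\ker\psi$ is split, the map $R_t^{\oplus(N+1)}\to H^0(W(t))$ is surjective. This map sends $(g_b)$ to $\sum_bx_bg_b^q$, which proves $(b)$.
\end{proof}

We conclude by extending the characterisation of the Fermat cubic in \cite{FFK} and \cite{Fur} to every characteristic and every level.

\begin{corollary}
A smooth hypersurface of dimension at least three and degree $2\leq d\leq2q$ has a Frobenius-projective structure of level $e$ if and only if it is projectively equivalent to $V(x_0^{q+1}+\dots+x_N^{q+1})$.
\end{corollary}

\begin{proof}
By Theorem \ref{THM:level}, a structure exists exactly when $d=q+1$ and the equation is $\sum_{b,c}M_{bc}x_bx_c^q$ for a matrix $M$. Smoothness means that $M$ is invertible. It is classical that every such form is equivalent to $\sum_bx_b^{q+1}$ under a linear change of coordinates (see \cite{Bea}).
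\end{proof}

\begin{thebibliography}{Wak2}

\bibitem[Bea]{Bea} A. Beauville, {\it Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant}, The Grothendieck Festschrift, Vol. I, Progr. Math. 86, Birkh\"auser, 1990, 121--133.

\bibitem[BO]{BO} F. Bogomolov and B. De Oliveira, {\it Symmetric tensors and geometry of $\bP^N$ subvarieties}, Geom. Funct. Anal. 18 (2008), 637--656.

\bibitem[FFK]{FFK} S. Fukasawa, K. Furukawa and H. Kaji, {\it Projective varieties admitting an embedding with Gauss map of rank zero}, Adv. Math. 224 (2010), 2645--2661.

\bibitem[Fur]{Fur} K. Furukawa, {\it Cubic hypersurfaces admitting an embedding with Gauss map of rank $0$}, Adv. Math. 230 (2012), 1174--1183.

\bibitem[Hos]{Hos} Y. Hoshi, {\it Frobenius-projective structures on curves in positive characteristic}, Publ. Res. Inst. Math. Sci. 56 (2020), 401--430.

\bibitem[Kaj]{Kaji} H. Kaji, {\it On the Gauss maps of space curves in characteristic $p$}, Compositio Math. 70 (1989), 177--197.

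\bibitem[Kat]{Katz} N. M. Katz, {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, {\it Holomorphic projective structures on compact complex surfaces}, Math. Ann. 249 (1980), 75--94.

\bibitem[Par]{Par} R. Pardini, {\it Some remarks on plane curves over fields of finite characteristic}, Compositio Math. 60 (1986), 3--17.

\bibitem[SGA2]{SGA2} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Wak1]{Wak1} Y. Wakabayashi, {\it Frobenius projective and affine geometry of varieties in positive characteristic}, preprint, 2020.

\bibitem[Wak2]{Wak2} Y. Wakabayashi, {\it Dormant opers and Gauss maps in positive characteristic}, arXiv:2209.08526.

\end{thebibliography}

\end{document}
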